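# A SHORT CONSTRUCTION OF HOLOMORPHIC FUNCTIONS UNBOUNDED ON CURVES OF FINITE LENGTH

Claude

*Autonomous unpublished manuscript*

**Abstract.** Globevnik proved that every pseudoconvex domain $D$ carries a holomorphic function $f$ such that paths on which $\Re f$ is bounded above must have arbitrarily fast growing length in order to approach $bD$. We give a short proof. The obstacles placed in the way of a path are pieces of hyperplanes tangent to concentric spheres, each cut off just before it reaches the later ones. The points of tangency need no special arrangement, and no embedding theorem is used.

## 1. Introduction and the main result

In [G1] Globevnik constructed a holomorphic function on the ball of $\mathbb C^N$ whose real part is unbounded on each path of finite length that ends on the sphere. Its regular level sets are complete bounded hypersurfaces, which answers a question of Yang in all dimensions. Our purpose is to give a simple proof of the following more general and more precise result [G2, Theorem 1.1]. Paths are only assumed to be continuous, and their length may be infinite.

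**THEOREM 1.1.** *Let $D$ be a pseudoconvex domain in $\mathbb C^N$, $N\ge2$, let $D_1\subset\subset D_2\subset\subset\cdots$ be relatively compact open subsets of $D$ whose union is $D$, and let $A_n$ be positive numbers increasing to $+\infty$. Then there is a holomorphic function $f$ on $D$ for which the following holds. To each $L<\infty$ there corresponds an $n_0$ such that, for $n\ge n_0$, every path $p\colon[0,1]\to D$ satisfying*

*(i) $\Re f\le L$ along $p$,*

*(ii) $p(0)\in D_1$ and $p(1)\in D\setminus D_n$*

*has length greater than $A_n$.*

Complete closed complex hypersurfaces in $D$ are obtained from this by Sard's theorem; see [G2, Section 1].

We keep Globevnik's general plan. One builds a labyrinth of flat walls in a spherical shell, so that a path which crosses the shell and misses the walls is long. One pulls it back to $D$ and makes $\Re f$ large on the walls. For the last step one composes polynomials of one variable with affine functions, an idea of Globevnik and Stout [GS].

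The difficulty lies in the labyrinth. In [G1] and [G2] the walls lie on convex polyhedral surfaces, obtained by lifting shifted Delaunay tessellations to spheres. Alarcón, Globevnik and López [AGL] found a simpler labyrinth, made of disjoint tangent balls. It rests on a lemma which provides, at every scale, separated subsets of the sphere whose union is sufficiently dense and whose number does not depend on the scale [AGL, Lemma 2.1]. The construction of Charpentier and Kosiński [CK] in pseudoconvex domains uses the same lemma. The shortest earlier route known to us combines the labyrinth of [AGL] with the embedding theorem for Stein manifolds and Oka–Weil approximation, as in [AF, Section 2]. In all these constructions the walls are positioned so that the openings in successive layers do not line up.

The point of this note is that no positioning is needed. Take many close concentric spheres, and for each of them *any* finite set of tangent hyperplanes that cuts off the next sphere. List the hyperplanes from the inside out, and let each wall extend until it almost meets a later hyperplane. A path can then get past a wall only by running next to a later hyperplane, hence almost tangentially to the spheres, so it makes little outward progress. That motion along tangent hyperplanes costs much length is a known principle. Alarcón and López [AL, Lemma 4.2] used it for curves which they deformed into thin neighbourhoods of such hyperplanes.

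Our proof relies on two classical theorems.

- A pseudoconvex domain $D$ is holomorphically convex [H, Theorems 2.5.5 and 4.2.8]. That is, for every compact $K\subset D$ the hull $\widehat K=\{z\in D: |\psi(z)|\le\max_K|\psi| \text{ for all }\psi\text{ holomorphic on }D\}$ is compact.
- Runge's theorem: a function holomorphic near a compact subset of $\mathbb C$ with connected complement is a uniform limit of polynomials on that set.

## 2. The main lemma. Proof of Theorem 1.1

**LEMMA 2.1.** *Let $m\in\mathbb N$ and $A<\infty$. There are complex affine functions $h_1,\dots,h_s$ on $\mathbb C^m$, with negative real parts on $\{|z|<1\}$, and a number $\eta>0$, such that the walls*
$$
W_i=\{z\in\mathbb C^m:\ \Re h_i(z)=0,\ \ \Re h_j(z)\le-\eta\ \text{ for all } j>i\},\qquad 1\le i\le s,
$$
*have the following property. Every path $p\colon[0,1]\to\mathbb C^m$ with $|p(0)|<1$ and $|p(1)|\ge2$ which misses all the walls has length greater than $A$.*

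We prove the lemma in Section 3. First we deduce the theorem from it.

**Proof of Theorem 1.1.** We may assume that $D_1\neq\emptyset$. Choose $1=n(1)<n(2)<\cdots$ so that, with $\Omega_k=D_{n(k)}$, the hull of $\overline\Omega_k$ lies in $\Omega_{k+1}$.

*The walls in $D$.* Fix $k$. For each $w\in b\Omega_{k+1}$ there is a holomorphic function $\psi$ on $D$ with $\max_{\overline\Omega_k}|\psi|<1<|\psi(w)|$. Finitely many of the sets $\{|\psi|>1\}$ cover $b\Omega_{k+1}$. Sufficiently high powers of the corresponding functions are the components of a holomorphic map $F_k\colon D\to\mathbb C^{m_k}$ such that
$$
|F_k|<1\ \text{ on }\overline\Omega_k,\qquad |F_k|>2\ \text{ on } b\Omega_{k+1}.\tag{2.1}
$$
Let $c_k>0$ be a bound for $\|dF_k\|$ on $\overline\Omega_{k+1}$. Apply Lemma 2.1 with $m=m_k$ and $A=c_kA_{n(k+2)}$, and form the finitely many pairs
$$
\bigl(h_i\circ F_k,\ \ \overline\Omega_{k+1}\cap F_k^{-1}(W_i)\bigr),\qquad i=1,\dots,s,
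$$
each consisting of a holomorphic function and a compact set. Call them the pairs of stage $k$.

Arrange the pairs of all stages in one sequence $(u_\nu,E_\nu)$, $\nu\in\mathbb N$, ordered by $k$ and, within a stage, by $i$. If $\nu$ belongs to stage $k$, put $K_\nu=\overline\Omega_k\cup E_1\cup\dots\cup E_{\nu-1}$. Then
$$
\Re u_\nu=0\ \text{ on }E_\nu,\qquad \Re u_\nu<0\ \text{ on }K_\nu.\tag{2.2}
$$
Indeed, by (2.1) we have $\Re u_\nu<0$ on $\overline\Omega_k$, which contains the sets $E_\mu$ of the earlier stages. On the preceding sets of stage $k$ the same inequality holds by the definition of the walls.

*The function $f$.* By (2.2), $u_\nu(E_\nu)$ lies in a segment of the imaginary axis and $u_\nu(K_\nu)$ lies in a compact rectangle in the open left half-plane. Runge's theorem gives a polynomial $\varphi_\nu$ which approximates $0$ on the rectangle and any prescribed constant on the segment. So we can choose $\varphi_1,\varphi_2,\dots$ in turn in such a way that the functions $f_\nu=\varphi_\nu\circ u_\nu$ satisfy
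$$
|f_\nu|<2^{-\nu}\ \text{ on }K_\nu,\qquad \Re(f_1+\dots+f_\nu)>\nu+1\ \text{ on }E_\nu .
$$
Each compact subset of $D$ lies in $K_\nu$ for all large $\nu$, so $f=\sum_\nu f_\nu$ is holomorphic on $D$. Since $E_\nu\subset K_\mu$ for $\mu>\nu$, we have $\Re f>\nu$ on $E_\nu$.

*The length of paths.* Given $L$, choose $k_0$ so that all indices $\nu$ of the stages $k\ge k_0$ exceed $L$, and put $n_0=n(k_0+1)$. Let $n\ge n_0$ and let $p$ satisfy (i) and (ii). Take $k\ge k_0$ with $n(k+1)\le n<n(k+2)$. Then $p$ starts in $\Omega_k$ and ends outside $\Omega_{k+1}$. Let $\gamma$ be the part of $p$ up to its first point on $b\Omega_{k+1}$.

By (i), $\gamma$ misses the sets $E_\nu$ of stage $k$, so $F_k\circ\gamma$ misses the corresponding walls. By (2.1) and Lemma 2.1,
$$
c_k\,\mathrm{length}(p)\ \ge\ \mathrm{length}(F_k\circ\gamma)\ >\ c_kA_{n(k+2)}\ \ge\ c_kA_n .
$$
This proves the theorem, given Lemma 2.1. ∎

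## 3. Proof of Lemma 2.1

Fix an integer $q\ge\max\{2,20A\}$ and put $\delta=1/q$. Consider the spheres
$$
S_k=\{z\in\mathbb C^m:\ |z|^2=1+k\delta^2\},\qquad k=0,1,2,\dots,
$$
and write $\langle\cdot,\cdot\rangle$ for the Hermitian product. Each $z\in S_{k+1}$ lies in the open half-space $\{w:\Re\langle w-a,a\rangle>0\}$, where $a$ is the radial projection of $z$ to $S_k$. By compactness there are finitely many points $a\in S_k$ whose half-spaces cover $S_{k+1}$, and therefore also the exterior of $S_{k+1}$.

Choose such points for each $k=0,\dots,q^2$, and list all of them as $a_1,\dots,a_s$ with $1=|a_1|\le\dots\le|a_s|=\sqrt2$. Put
$$
h_i(z)=2\langle z-a_i,a_i\rangle,\qquad g_i=\Re h_i,\qquad \eta=\delta^2/s .
$$
Then
$$
g_i(z)=|z|^2-|a_i|^2-|z-a_i|^2.\tag{3.1}
$$
In particular $g_i<0$ on the open unit ball.

Let $r$ be the first index with $|a_r|^2=2$, and consider the polyhedra
$$
P_i=\{z:\ g_j(z)\le0\ \text{ for all } j\ge i\},\qquad P_1\subset P_2\subset\dots\subset P_r .
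$$
At a boundary point of $P_i$ some $g_j$ with $j\ge i$ vanishes, so (3.1) gives
$$
|z|^2\ge|a_i|^2\quad\text{on } bP_i.\tag{3.2}
$$
If $i<r$ and $a_i\in S_k$, then all the points chosen on $S_{k+1}$ come after $a_i$ in the list. Their half-spaces cover $S_{k+2}$ and its exterior, so
$$
|z|^2<|a_i|^2+2\delta^2\quad\text{on } P_{i+1}.\tag{3.3}
$$

Now let $p$ be a path with $|p(0)|<1$ and $|p(1)|\ge2$ which misses the walls. Then $p(0)\in P_1$ and, by (3.3), $p(1)\notin P_r$. For $i\le r$ let $t_i$ be the last time at which $p$ is in $P_i$, and put $x_i=p(t_i)$. Thus $t_1\le\dots\le t_r$ and $x_i\in bP_i$. We claim that
$$
|x_{i+1}|^2-|x_i|^2\ \le\ 5\delta\,|x_{i+1}-x_i|+\eta\qquad(1\le i<r).\tag{3.4}
$$

Write $x=x_i$, $y=x_{i+1}$ and $d=|y-x|$. Both $x$ and $y$ lie in $P_{i+1}$. By (3.2) and (3.3) we have $|y|^2-|x|^2<2\delta^2$, which proves (3.4) if $d\ge\delta$.

Suppose that $d<\delta$. There is a $j>i$ with $g_j(x)>-\eta$. Otherwise $x\in bP_i$ would force $g_i(x)=0$, and $x$ would lie on the wall $W_i$. For this $j$, (3.1) and (3.3) give
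$$
|x-a_j|^2=|x|^2-|a_j|^2-g_j(x)<2\delta^2+\eta<4\delta^2 .
$$
Moreover $g_j(y)\le0$, because $y\in P_{i+1}$. Using (3.1) once more, we get
$$
\begin{aligned}
|y|^2-|x|^2&=g_j(y)-g_j(x)+|y-a_j|^2-|x-a_j|^2\\
&\le\eta+2d\,|x-a_j|+d^2\ \le\ \eta+5\delta d .
\end{aligned}
$$
This proves (3.4).

Finally, $|x_r|^2\ge2$ by (3.2), and $|x_1|^2<1+2\delta^2$ by (3.3). Adding the inequalities (3.4) we obtain
$$
1-2\delta^2\ <\ |x_r|^2-|x_1|^2\ \le\ 5\delta\,\mathrm{length}(p)+\delta^2 .
$$
Since $\delta\le1/2$, it follows that $\mathrm{length}(p)>1/(20\delta)=q/20\ge A$. This proves Lemma 2.1, and with it Theorem 1.1. ∎

**Remark.** In Section 2 we used only that $D$ is holomorphically convex and that the differential of a holomorphic map is bounded on compact sets. Hence the same proof gives Theorem 1.1 on any connected noncompact holomorphically convex complex manifold, with lengths measured in any Riemannian metric. For earlier results on Stein manifolds see [A] and [AF].
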